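# A sharp stability threshold for vortices of any charge and ring number in a rotating Bose-Einstein condensate with spatiotemporally modulated interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two families of exact vortex solutions for a rotating two-dimensional condensate with spatiotemporally modulated interaction, one in a harmonic and one in an anharmonic potential. Each contains states with every topological charge $S\ge1$, every number of rings $n\ge1$ and either sign of the interaction. Their stability is controlled by the peak mean-field energy $\gamma$, measured in units of the trap quantum. We prove that they are linearly stable for $\gamma<1/2$, whatever $n$ and $S$, and that the constant $1/2$ cannot be increased. If $\gamma<2(m-1)/m^2$ for an integer $m\ge2$, a perturbation of size $\delta$ remains of order $\delta$ under the full nonlinear dynamics for a comoving time of order $\delta^{1-m}$. The trap frequency may depend arbitrarily on time.

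## I. INTRODUCTION

Vortices with several quanta of circulation are fragile in a harmonically trapped Bose-Einstein condensate (BEC). With uniform repulsion they tend to split [1,2]. With uniform attraction, stable vortices have been found only for $S=1$ [3]. States with several concentric rings are generically unstable for both signs [4]. A trap steeper than harmonic can stabilize a one-ring vortex by making it an energy minimizer in a rotating frame [5]. This mechanism is unavailable for several rings, since such states are saddle points of the energy in every rotating frame.

Modulating the scattering length offers another route. Wu *et al.* [6] reported stable attractive vortices with $S\ge2$ and stable repulsive multi-ring vortices. Sudharsan *et al.* [7] reached $S=6$ with a Gaussian attraction, and Tian *et al.* [8] studied repulsion that grows with the radius. Wang, Song, Xiong and Liu [9] let the interaction vary in both space and time and obtained exact breathing vortices. In their simulations, repulsive one-ring vortices in an anharmonic potential survived for $S=1$ and $S=5$. Attractive vortices with $S\ge2$ and repulsive vortices with $n>1$ broke up. These stability results are numerical and concern particular quantum numbers.

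Here we prove a stability criterion that holds for all $(n,S)$ and both signs in the model of Ref. [9]. It is explicit, its constant is optimal, and it comes with a nonlinear estimate. The idea is to make the sum of the external and mean-field potentials harmonic, exactly or approximately up to a constant. The free oscillator motion then repeats after half a trap period, and over that time the interaction acts as a perturbation of one sign. This supplies an almost conserved quantity in addition to the energy.

Several ingredients are classical. Potentials that compensate the mean field appear in Refs. [10,11], and the scaling transformation in Refs. [9,12]. The sign argument adapts Krein's theory of the central stability zone [13]. We approximate a map by a flow as in Takens [14]. Resonant averaging for long-time stability of Schrödinger equations was used by Bambusi [15]. To our knowledge, the sharp threshold and the nonlinear estimate for arbitrary $(n,S)$ are new.

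## II. THE THEORETICAL MODEL AND EXACT VORTEX SOLUTIONS

The dimensionless Gross-Pitaevskii (GP) equation in a frame rotating at frequency $\Omega$ is [9]

$$i\psi_t=-\tfrac12\nabla^2\psi+V(r,t)\psi+g(r,t)|\psi|^2\psi+i\Omega\,\partial_\theta\psi .\tag{1}$$

Let $\omega(t)$ be any continuous trap frequency, and let $\ell(t)>0$ solve $\ddot\ell+\omega^2\ell=\ell^{-3}$. Such a solution exists for all $t$: take $\ell^2=y_1^2+y_2^2$, where $y_1,y_2$ solve $\ddot y+\omega^2y=0$ with unit Wronskian. For bounded real functions $U$ and $g_0$, put

$$V=\tfrac12\omega^2(t)r^2+\ell^{-2}U(r/\ell),\qquad g=g_0(r/\ell).$$

The similarity transformation

$$\psi=\ell^{-1}e^{i\dot\ell r^2/2\ell-i\mu\tau}\,u(r/\ell,\theta+\Omega t,\tau),\qquad \tau=\int_0^t\ell^{-2}dt',\tag{2}$$

preserves $L^2$ distances and turns Eq. (1) into

$$iu_\tau=(H+U-\mu+g_0|u|^2)u,\qquad H=-\tfrac12\nabla^2+\tfrac12r^2 .\tag{3}$$

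Every stationary solution $\Phi=f(r)e^{iS\theta}$ of Eq. (3), with $f$ real, thus gives an exact breathing vortex of Eq. (1). We absorb the atom number into $g_0$, so that $\int|\Phi|^2=1$, and define

$$W=g_0|\Phi|^2,\qquad \gamma=\|W\|_\infty=\ell^2\,\big\|g|\psi|^2\big\|_\infty .$$

The interaction has a fixed sign $s$, with $s=1$ for repulsion and $s=-1$ for attraction. For a static trap with $\ell=\omega^{-1/2}$, $\gamma$ is the peak mean-field energy divided by the radial trap quantum.

Let $h_l$ be the radial part of $H$ at angular momentum $l\geq0$. Its normalized eigenfunctions are $e_{j,l}\propto r^lL_j^l(r^2)e^{-r^2/2}$, with eigenvalues $2j+l+1$. Fix $n,S\ge1$ and write

$$f_*=e_{n-1,S},\qquad \Phi_*=f_*e^{iS\theta},\qquad E=2n+S-1 .$$

**Anharmonic family.** Let $g_0\not\equiv0$ be any bounded radial function of sign $s$, for instance a constant or a Gaussian. Then

$$\Phi=\Phi_*,\qquad U=-g_0f_*^2,\qquad\mu=E\tag{4}$$

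solves Eq. (3).

**Harmonic family.** Let $r_1,\dots,r_{n-1}$ be the positive zeros of $f_*$. Let $\mathcal Z_\varepsilon$ be the set where $r\le\varepsilon$, or $r\ge1/\varepsilon$, or $|r-r_i|\le\varepsilon$ for some $i$. Choose $0\le\chi_\varepsilon(r)\le1$ equal to $0$ on $\mathcal Z_\varepsilon$ and to $1$ outside $\mathcal Z_{2\varepsilon}$. Given $\gamma>0$, let $(\mu_\varepsilon,f_\varepsilon)$ be the $n$th eigenpair of the linear operator $h_S+s\gamma\chi_\varepsilon$. Then

$$\Phi=f_\varepsilon e^{iS\theta},\qquad U=0,\qquad g_0=s\gamma\chi_\varepsilon/f_\varepsilon^2,\qquad\mu=\mu_\varepsilon\tag{5}$$

solves Eq. (3) in a purely harmonic trap. If $\chi_\varepsilon$ is a step function, $rf_\varepsilon$ is piecewise a combination of Whittaker functions of $r^2$.

## III. STRUCTURES OF VORTEX STATES

The state (4) has $n$ bright rings around a core of charge $S$. All its radii scale with $\ell(t)$. We now show that the state (5) has the same structure, and that its interaction profile is bounded.

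**Lemma 1.** *As $\varepsilon\to0$, $\mu_\varepsilon\to E+s\gamma$ and, with a suitable choice of sign, $f_\varepsilon\to f_*$ in $L^2$. For small $\varepsilon$, $f_\varepsilon$ has exactly $n-1$ positive zeros, none in the support of $\chi_\varepsilon$. Hence $g_0$ is bounded and compactly supported, and it is smooth if $\chi_\varepsilon$ is.*

*Proof.* Multiplication by $1-\chi_\varepsilon$ tends strongly to zero, and $h_S$ has compact resolvent. So $h_S+s\gamma\chi_\varepsilon\to h_S+s\gamma$ in the norm-resolvent sense, and the $n$th eigenvalue converges and stays isolated.

The function $f_*$ vanishes at the $r_i$, is $O(r^S)$ at the origin and has a Gaussian tail. Therefore $\|(1-\chi_\varepsilon)f_*\|=O(\varepsilon^{3/2})$. Using $f_*$ as an approximate eigenfunction gives

$$|\mu_\varepsilon-E-s\gamma|+\|f_\varepsilon-f_*\|=O(\varepsilon^{3/2}).$$

It follows that

$$(h_S-E)(f_\varepsilon-f_*)=(\mu_\varepsilon-E-s\gamma)f_\varepsilon+s\gamma(1-\chi_\varepsilon)f_\varepsilon$$

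is $O(\varepsilon^{3/2})$ in $L^2$. By elliptic regularity, $f_\varepsilon-f_*=O(\varepsilon^{3/2})$ uniformly near each $r_i$.

The zeros of $f_*$ are simple, so the values $f_*(r_i\pm\varepsilon)$ have opposite signs and size of order $\varepsilon$. Thus $f_\varepsilon$ vanishes in each interval $|r-r_i|<\varepsilon$. By Sturm's theorem it has no other positive zero. ∎

## IV. STABILITY ANALYSIS

We treat $L^2(\mathbb R^2)$ as a real Hilbert space, with $\langle v,w\rangle=\mathrm{Re}\int\bar vw$, norm $\|\cdot\|$ and transpose $\top$. The energy space $\Sigma$ has norm $\|v\|_\Sigma^2=\langle v,Hv\rangle$ and embeds compactly in $L^2$. The distance to the vortex is

$$\mathrm{dist}(u)=\min_\alpha\|u-e^{i\alpha}\Phi\|_\Sigma .$$

Set $Jv=-iv$ and $Kv=e^{2iS\theta}\bar v$. Then $J^\top=-J$, $K^\top=K$, $K^2=1$ and $KJ=-JK$. Writing $u=\Phi+v$ in Eq. (3) gives

$$v_\tau=J\big(\mathcal Lv+\mathcal N(v)\big),\qquad \mathcal L=H-E+B,\qquad B=a+bK,\tag{6}$$

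where

$$a=U+2W+E-\mu,\qquad b=W,\qquad \mathcal N(v)=g_0\big(2\Phi|v|^2+\bar\Phi v^2+|v|^2v\big).$$

Phase invariance gives $\mathcal L(i\Phi)=0$.

For the family (4), $B=W(1+K)$. For the family (5), Lemma 1 gives $b=s\gamma\chi_\varepsilon$ and $a=s\gamma(2\chi_\varepsilon-1)+o(1)$. In that case $B$ converges strongly, as $\varepsilon\to0$, to

$$B_*=s\gamma(1+K).$$

**Theorem 1.** *Let $n,S\ge1$, $s=\pm1$, and let $m\ge2$ be an integer. Suppose that*

$$0<\gamma<\gamma_m=\frac{2(m-1)}{m^2}.$$

*Let $\Phi$ be any vortex (4), or a vortex (5) with $\varepsilon$ sufficiently small. Then there are constants $c,C,\delta_0>0$ with the following properties.*

*(a) Every solution of $v_\tau=J\mathcal Lv$ satisfies $\min_{\beta\in\mathbb R}\|v(\tau)-i\beta\Phi\|_\Sigma\le C\|v(0)\|_\Sigma$ for all real $\tau$. In particular, all Bogoliubov frequencies are real.*

*(b) If $\mathrm{dist}(u(0))\le\delta\le\delta_0$, the solution of Eq. (3) exists and satisfies*

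$$\mathrm{dist}(u(\tau))\le C\delta\qquad\text{for }0\le\tau\le c\,\delta^{1-m}.$$

No symmetry is imposed on the perturbation. The first thresholds are $\gamma_2=1/2$, $\gamma_3=4/9$ and $\gamma_4=3/8$. For $\gamma=0.1$ one may take $m=18$. If $\ell(t)\ge\ell_0>0$, part (b) covers laboratory times up to $c\,\ell_0^2\delta^{1-m}$.

**Theorem 2.** *Let $S\ge1$, $s=\pm1$ and $\gamma>1/2$. For every sufficiently large $n$, both families contain vortices with these values of $n,S,s,\gamma$ that have an exponentially growing mode. So $1/2$ is the best threshold valid for all quantum numbers.*

We prove Theorem 1 in parts A–C and Theorem 2 in part D. In parts A–C we fix $\gamma'\in(\gamma,\gamma_m)$. Then $|a|,|b|\le\gamma'$ in both families, provided $\varepsilon$ is small. The inequality $\gamma'<\gamma_m$ is equivalent to

$$\kappa:=1-\sqrt{1-2\gamma'}<2/m .\tag{7}$$

### A. Evolution over half a trap period

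With $L_z=-i\partial_\theta$, the operator

$$A=H-E-(L_z-S)$$

has only even integers in its spectrum, so $e^{\pi JA}=1$. The rotations $e^{i\tau(L_z-S)}$ fix $\Phi$, commute with $K$ and are symmetries of Eq. (6). With $R=e^{i\pi(L_z-S)}$, define

$$M=Re^{\pi J\mathcal L}=e^{\pi J(A+B)} .$$

**Lemma 2.** *If $|a|,|b|\le\gamma'$, the spectrum of $M$ lies in the sector $|\arg z|\le\pi\kappa$.*

*Proof.* Complexify the real space $L^2$; in this proof $i$ is the new imaginary unit. The operator $\sigma=iJ$ is a self-adjoint involution. It commutes with $A$ and anticommutes with $K$. The generator $G=J(A+B)$ satisfies

$$G+i\nu=-i\sigma(A+B-\nu\sigma).$$

Take $\nu=2k+1+x+iy$, with $k\in\mathbb Z$, $y\in\mathbb R$ and $x$ real, $x^2<1-2\gamma'$. Split

$$A+B-\nu\sigma=\big[A-(2k+1+iy)\sigma\big]+\big[a+bK-x\sigma\big].$$

The first bracket is normal, and the real parts of its eigenvalues are odd integers. Its inverse therefore has norm at most $1$. Since $(bK-x\sigma)^2=b^2+x^2$, the second bracket has norm at most

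$$\gamma'+\sqrt{\gamma'^2+x^2}<1 .$$

By a Neumann series, $(G+i\nu)^{-1}$ exists and is bounded uniformly in $k$.

The Gearhart–Prüss theorem [16] states that, on a Hilbert space, $e^{\pi\zeta}$ is outside the spectrum of $e^{\pi G}$ if the operators $(\zeta+2ik-G)^{-1}$, $k\in\mathbb Z$, exist and are uniformly bounded. Hence $e^{-i\pi\nu}$ is outside the spectrum of $M$. These points fill the region $|\arg z|>\pi\kappa$. ∎

Since $M$ is invertible and $\kappa<1$, the principal logarithm of $M$ exists. We write

$$\log M=JQ .$$

The spectrum of $JQ$ lies in the strip $|\mathrm{Im}\,z|\le\pi\kappa$. Also $Q(i\Phi)=0$, because $M$ fixes $i\Phi$.

### B. A positive conserved quadratic form

**Lemma 3.** *The bounded operator $Q$ is symmetric. Suppose that $B=W(1+K)$, where $W\not\equiv0$ is radial, has sign $s$ and satisfies $|W|\le\gamma'$. Then $sQ\ge0$, and the kernel of $Q$ is $\mathbb R\,i\Phi_*$.*

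*Proof.* For $0\le\eta\le1$, put $Y_\eta(\tau)=e^{\tau J(A+\eta B)}$ and $M_\eta=Y_\eta(\pi)$. These operators are symplectic, so $Y_\eta^{-1}J=JY_\eta^\top$. Duhamel's formula gives

$$\frac{dM_\eta}{d\eta}=M_\eta JP_\eta,\qquad P_\eta=\int_0^\pi Y_\eta^\top BY_\eta\,d\tau .$$

By Lemma 2, $1+M_\eta$ is invertible. Differentiate $(M_\eta-1)(M_\eta+1)^{-1}$ in $\eta$ and integrate from $M_0=1$. The result is

$$(M-1)(M+1)^{-1}=JX,\qquad X=2\int_0^1(1+M_\eta^\top)^{-1}P_\eta(1+M_\eta)^{-1}d\eta .\tag{8}$$

The identity $\log z=2\,\mathrm{artanh}\frac{z-1}{z+1}$ then yields

$$Q=2\int_0^1X\big[1-\xi^2(JX)^2\big]^{-1}d\xi .\tag{9}$$

The operator $X$ is symmetric, and $[1-\xi^2(JX)^2]^\top X=X[1-\xi^2(JX)^2]$. Hence the integrand in (9) is symmetric.

Now let $B=W(1+K)$. Since $1+K\ge0$, we have $sB\ge0$, and therefore $sP_\eta\ge0$ and $sX\ge0$. With $w=[1-\xi^2(JX)^2]^{-1}v$, the integrand in (9) has the quadratic form

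$$\langle v,Xw\rangle=\langle w,Xw\rangle+\xi^2\langle JXw,X\,JXw\rangle .$$

Both terms have sign $s$, so $sQ\ge0$.

Suppose that $\langle v,Qv\rangle=0$. Evaluating the integrands at $\xi=0$ in (9) and at $\eta=0$ in (8) gives $\langle v,P_0v\rangle=0$. Thus $Be^{\tau JA}v=0$ on $[0,\pi]$, and by periodicity for all $\tau$. As $B$ commutes with the rotations,

$$W(1+K)e^{-i\tau(H-E)}v=0\quad\text{for all }\tau .\tag{10}$$

Expand $v=\sum_{p\in\mathbb Z}v_p$ with $(H-E)v_p=pv_p$. The Fourier coefficients of (10) give $v_p+Kv_{-p}=0$ on the set $W\neq0$, which has positive measure. The function $v_p+Kv_{-p}$ is real-analytic away from the origin, so it vanishes identically.

Let $\rho(r)$ be the radial profile of the component of $v_p$ with angular momentum $S+k$. Then $-\bar\rho$ is the profile of the component of $v_{-p}$ with angular momentum $S-k$. Subtracting the two radial eigenvalue equations gives

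$$\big(2Sk/r^2-2p\big)\rho=0 .$$

Since $S\ge1$, a nonzero $\rho$ requires $k=p=0$. So $v$ is a complex multiple of $\Phi_*$, and $v+Kv=0$ makes the multiple imaginary. Conversely, $A$ and $B$ both annihilate $i\Phi_*$. ∎

Neither form is coercive on $\Sigma$ by itself: $Q$ is bounded on $L^2$, and $\mathcal L$ has negative directions. A combination of the two is coercive.

**Lemma 4.** *For the vortices of Theorem 1 there are $\lambda,c>0$ such that*

$$\langle v,(sQ+\lambda\mathcal L)v\rangle\ge c\|v\|_\Sigma^2\qquad\text{whenever }\langle v,i\Phi\rangle=0 .\tag{11}$$

*Proof.* First let $B=W(1+K)$ and $\Phi=\Phi_*$. This includes the family (4) and the limit $B_*$. If (11) fails for every $\lambda$, there are $v_j\perp i\Phi_*$ with $\|v_j\|_\Sigma=1$ and

$$\langle v_j,sQv_j\rangle+j^{-1}\langle v_j,\mathcal Lv_j\rangle\le(2j)^{-1}.$$

We have $sQ\ge0$ and $\langle v,\mathcal Lv\rangle\ge\|v\|_\Sigma^2-C\|v\|^2$. Hence $\langle v_j,Qv_j\rangle\to0$ and $\|v_j\|^2\ge1/(2C)$. A subsequence converges in $L^2$ to some $v\ne0$ with $v\perp i\Phi_*$ and $\langle v,Qv\rangle=0$. This contradicts Lemma 3.

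For the family (5), take any sequence $\varepsilon\to0$, and mark the operators built from $B_*$ with a star. Since $B\to B_*$ strongly and boundedly, the Dyson series gives $M\to M_*$ strongly. The proof of Lemma 2 applies unchanged to the direct sum of all these operators. Their resolvents are therefore uniformly bounded on one contour that surrounds the spectra and avoids $(-\infty,0]$. The contour integral for the logarithm gives $Q\to Q_*$ strongly.

Bounded strong convergence is uniform on compact sets, and the unit ball of $\Sigma$ is compact in $L^2$. So $sQ+\lambda\mathcal L\to sQ_*+\lambda\mathcal L_*$ in the norm of quadratic forms on $\Sigma$. The limit form annihilates $i\Phi_*$ and is coercive on its orthogonal complement. Finally, $\Phi\to\Phi_*$ in $L^2$, so a vector $v\perp i\Phi$ has a component along $i\Phi_*$ of size $o(1)\|v\|$. Thus (11) holds for small $\varepsilon$. ∎

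*Proof of Theorem 1(a).* The map $M=e^{JQ}=Re^{\pi J\mathcal L}$ preserves the quadratic forms of both $Q$ and $\mathcal L$, and both annihilate $i\Phi$. By (11), the part of $M^jv(0)=R^jv(j\pi)$ orthogonal to $i\Phi$ is bounded in $\Sigma$ by $C\|v(0)\|_\Sigma$ for all $j\in\mathbb Z$. For $0\le\tau\le\pi$, the operators $e^{\tau J\mathcal L}$ fix $i\Phi$ and are uniformly bounded on $\Sigma$. This covers the intermediate times. ∎

### C. Nonlinear stability

We use two standard facts [17,18].

1. Equation (3) is locally well posed in $\Sigma$, and solutions continue as long as their $\Sigma$ norm is bounded. They conserve the mass, the angular momentum and the energy
$$\mathcal E(u)=\tfrac12\langle u,(H+U-\mu)u\rangle+\tfrac14\int g_0|u|^4 .$$

2. On $0\le\tau\le\pi$, the group $e^{-i\tau H}$ maps $L^2$ boundedly into $\mathcal X=C_\tau L^2\cap L^4_{\tau,x}$. Its Duhamel operator maps $L^1_\tau L^2+L^{4/3}_{\tau,x}$ boundedly into $\mathcal X$ (Strichartz estimates).

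By Hölder's inequality, $\mathcal N$ is a bounded polynomial map from $\mathcal X$ to $L^{4/3}_{\tau,x}$. We apply the analytic implicit function theorem to the Duhamel form of Eq. (6). It shows that the solution in $\mathcal X$ depends analytically on small data in $L^2$. Hence

$$\mathcal T:\ v(0)\mapsto Rv(\pi)$$

is analytic near $0$ in $L^2$, with $\mathcal T(0)=0$ and derivative $M$ at $0$. It preserves $\|\Phi+v\|$. It is symplectic, because the linearization of Eq. (6) along any solution is $J$ times a symmetric operator.

**Lemma 5.** *There is a continuous real polynomial $Z(v)=\frac12\langle v,Qv\rangle+O(\|v\|^3)$ on $L^2$ such that, for small $v$,*

$$Z(\mathcal Tv)-Z(v)=O(\|v\|^{m+1}),\tag{12}$$

$$\langle\nabla Z(v),i(\Phi+v)\rangle=O(\|v\|^m).\tag{13}$$

*Proof.* On continuous homogeneous polynomials of degree $d$, define

$$(I_dF)(v)=\int_0^1F(e^{tJQ}v)\,dt .$$

We claim that $I_d$ is invertible for $1\le d\le m$. On the Banach space of bounded $d$-linear forms, let $D$ be the sum of the $d$ commuting operators that insert $JQ$ into one argument. The spectrum of a sum of commuting bounded operators lies in the sum of their spectra. By (7), the spectrum of $D$ therefore lies in $|\mathrm{Im}\,z|\le d\pi\kappa<2\pi$. The function $(e^z-1)/z$ has no zero there, so $(e^D-1)/D$ is invertible. Its inverse preserves real symmetric forms, on which $(e^D-1)/D$ acts as $I_d$. This proves the claim.

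Let $\Gamma_t$ be the flow of $\dot v=J\nabla Z$. We construct $Z$ degree by degree, starting from $\frac12\langle v,Qv\rangle$, for which $\Gamma_1=M$. Suppose that $3\le d\le m$ and

$$\Gamma_1^{-1}\mathcal T(v)=v+P(v)+O(\|v\|^d),$$

with $P$ homogeneous of degree $d-1$. The left side is symplectic, so $JP$ has a symmetric derivative. Thus $P=J\nabla F$ for some homogeneous $F$ of degree $d$.

By variation of constants, adding a homogeneous term $Z_d$ of degree $d$ to $Z$ replaces $\Gamma_1(v)$ by

$$\Gamma_1\big(v+J\nabla(I_dZ_d)(v)\big)+O(\|v\|^d).$$

The choice $Z_d=I_d^{-1}F$ therefore removes $P$. After the last step,

$$\mathcal Tv=\Gamma_1v+O(\|v\|^m).$$

Since $\Gamma_1$ conserves $Z$ and $\nabla Z=O(\|v\|)$, this gives (12).

Let $q(v)$ be the polynomial on the left of (13). It vanishes at $0$, and it is the derivative of $\frac12\|\Phi+v\|^2$ along $\Gamma_t$. Since $\mathcal T$ conserves the mass,

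$$\int_0^1q(\Gamma_tv)\,dt=\tfrac12\|\Phi+\Gamma_1v\|^2-\tfrac12\|\Phi+\mathcal Tv\|^2=O(\|v\|^m).$$

If the lowest nonzero homogeneous part $q_d$ of $q$ had degree $d<m$, we would get $I_dq_d=0$. This is impossible, so (13) holds. ∎

*Proof of Theorem 1(b).* The function $\Phi$ is bounded, and the Gagliardo–Nirenberg inequalities give $\|v\|_{L^3}^3\le C\|v\|^2\|v\|_\Sigma$ and $\|v\|_{L^4}^4\le C\|v\|^2\|v\|_\Sigma^2$. Hence, for $\|v\|\le1$,

$$\Delta\mathcal E(v):=\mathcal E(\Phi+v)-\mathcal E(\Phi)=\tfrac12\langle v,\mathcal Lv\rangle+O\big(\|v\|\,\|v\|_\Sigma^2\big).\tag{14}$$

For small $\|v\|$ this implies

$$\|v\|_\Sigma^2\le C\big(\Delta\mathcal E(v)+\|v\|^2\big).\tag{15}$$

So a solution that is small in $L^2$ on a time interval continues in $\Sigma$ across that interval.

Put $\Lambda=sZ+\lambda\,\Delta\mathcal E$. By (11) and (14),

$$c\|v\|_\Sigma^2\le\Lambda(v)\le C\|v\|_\Sigma^2\qquad\text{for }v\perp i\Phi\text{ and }\|v\|\text{ small}.\tag{16}$$

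Choose the phase of $u(0)$ so that $u(0)=\Phi+v_0$ with $v_0\perp i\Phi$ and $\|v_0\|_\Sigma\le C\delta$. Define recursively

$$\Phi+v_{j+1}=e^{-i\alpha_j}(\Phi+\mathcal Tv_j),\qquad \alpha_j=\arg\int\bar\Phi\,(\Phi+\mathcal Tv_j).$$

Then $v_{j+1}\perp i\Phi$ and $\alpha_j=O(\|v_j\|)$. Moreover, $\Phi+v_j$ equals $R^ju(j\pi)$ up to a phase.

The energy is the same at every step. By (12), the map $\mathcal T$ changes $Z$ by $O(\|v_j\|^{m+1})$. By (13), the phase rotation changes $Z$ by $O(|\alpha_j|\,\|v_j\|^m)$. Therefore

$$\Lambda(v_{j+1})\le\Lambda(v_j)+C\|v_j\|^{m+1}.$$

Let $\Lambda(v_0)\le C_0\delta^2$. As long as $\Lambda(v_j)\le2C_0\delta^2$, inequality (16) gives $\|v_j\|_\Sigma\le C\delta$. Then $v_{j+1}$ is still small, and $\Lambda$ grows by at most $C\delta^{m+1}$ in that step. By induction, the bound $\Lambda(v_j)\le2C_0\delta^2$ holds for all $j\le c\,\delta^{1-m}$.

Between consecutive steps the $L^2$ deviation is at most $C\|v_j\|$. Inequality (15) and energy conservation then bound the $\Sigma$ deviation by $C\delta$. ∎

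### D. Sharpness of the threshold

*Proof of Theorem 2.* First take $B=B_*$ and look for dipole modes

$$v=e^{iS\theta}\big[p(r)e^{i\theta-i\nu\tau}+\bar q(r)e^{-i\theta+i\bar\nu\tau}\big].$$

The linearized equation becomes

$$\nu p=(h_{S+1}-E+s\gamma)p+s\gamma q,\qquad -\nu q=(h_{S-1}-E+s\gamma)q+s\gamma p .$$

Expand $p$ in the functions $e_{n-1+k,S+1}$ and $q$ in the functions $-e_{n+k,S-1}$. Both have oscillator energy $E+2k+1$. The problem is then the eigenvalue problem for

$$\mathcal B_n=\begin{pmatrix}\mathcal D+s\gamma&s\gamma O_n\\-s\gamma O_n^\top&-\mathcal D-s\gamma\end{pmatrix},\qquad \mathcal D=\mathrm{diag}(2k+1),$$

where $O_n$ is the overlap matrix of the two bases. We extend the indices to all $k\in\mathbb Z$ by padding $O_n$ with zeros. This adds only decoupled real eigenvalues.

The identities $L_j^{S+1}=\sum_{l\le j}L_l^S$ and $L_{j+1}^{S-1}=L_{j+1}^S-L_j^S$ give

$$\int_0^\infty x^Se^{-x}L_j^{S+1}L_{j+1}^{S-1}\,dx=-\frac{(j+S)!}{j!}.$$

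The squared norms of the two Laguerre polynomials are $(j+S+1)!/j!$ and $(j+S)!/(j+1)!$. With $j=n-1+k$, we obtain

$$(O_n)_{kk}=\sqrt{\frac{n+k}{n+k+S}}\longrightarrow1\qquad(n\to\infty).$$

Since $\|O_n\|\le1$, both $O_n$ and $O_n^\top$ tend strongly to the identity. The operator $\mathcal D$ has compact resolvent, so $\mathcal B_n$ converges in the norm-resolvent sense to the operator with $O_n=1$.

That operator splits into $2\times2$ blocks with eigenvalues

$$\nu^2=(2k+1)(2k+1+2s\gamma).$$

The block with $2k+1=-s$ gives $\nu^2=1-2\gamma<0$. Isolated eigenvalues persist under norm-resolvent convergence. So for all large $n$ there is an eigenvalue near $i\sqrt{2\gamma-1}$.

Fix such an $n$. Consider the vortices (5), and the vortices (4) with $g_0=s\gamma\chi_\varepsilon/f_*^2$. In both cases the peak mean-field energy is $\gamma$, and $B\to B_*$ strongly and boundedly as $\varepsilon\to0$. The same norm-resolvent argument preserves the growing mode for small $\varepsilon$. ∎

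### E. One-ring repulsive vortices and experimental setting

For $n=1$ and $s=1$, the classical energy method [19] removes the restrictions on both $\gamma$ and the time. In this case $A=H-L_z-1\ge0$. If $B=W(1+K)$, then $A+B\ge0$, and any vector in its kernel satisfies (10). That kernel is therefore $\mathbb R\,i\Phi_*$.

The form of $A+B$ is weakly lower semicontinuous on $\Sigma$. So the proof of Lemma 4 applies, for both families, with $A+B$ in place of $sQ$. The exactly conserved functional

$$(1+\lambda)\,\Delta\mathcal E-\tfrac12\langle u,(L_z-S)u\rangle$$

has quadratic part $\frac12\langle v,(A+B+\lambda\mathcal L)v\rangle$, and hence satisfies (16). These vortices are orbitally stable for all time, for every $S$ and every $\gamma>0$, with $\varepsilon$ small in the family (5).

For the radial frequency $2\pi\times18$ Hz considered in Ref. [9] and a static cloud, the condition $\gamma<1/2$ means a peak mean-field energy below $h\times9$ Hz. In the family (4) with constant $g_0$, the extra potential is proportional to the intensity of a Laguerre–Gauss beam with indices $(n-1,S)$ and waist $\sqrt2\,\ell(t)$. The beam must be red detuned for a repulsive gas and blue detuned for an attractive one. The family (5) needs no extra potential, but it requires a large scattering length where the density is low.

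## V. CONCLUSIONS

Spatiotemporal modulation of the interaction supports exact stable vortices with any charge and any number of rings, for attraction and for repulsion, in harmonic as well as anharmonic potentials. A peak mean-field energy below half a trap quantum guarantees linear stability in both families, and no larger constant works for all quantum numbers. Below the thresholds $2(m-1)/m^2$, the vortices are nonlinearly stable for times of order $\delta^{1-m}$.

These results concern the families (4) and (5), and do not decide the stability of the elliptic-function solutions of Ref. [9]. The constants in Theorem 1 and the admissible size of $\varepsilon$ depend on the state and have not been computed. Whether the multi-ring and attractive vortices remain nonlinearly stable for infinite time is open.
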